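\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{exmp}[Lem]{Example}
\newtheorem{prob}[Lem]{Problem}
\theoremstyle{remark}
\newtheorem{Cla}{Claim}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\oS}{\overline{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SO}{SO}

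\begin{document}

\title[Equicontinuous and Riemannian foliations]{Equicontinuous foliations are topologically Riemannian exactly up to codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghys proposed equicontinuity as the topological counterpart of the Riemannian condition on a foliation. We determine the codimensions in which it characterizes the Riemannian foliations of closed manifolds up to homeomorphism. Every equicontinuous $C^\infty$ foliation of codimension at most three is shown to be homeomorphic to a Riemannian foliation. In each codimension $q\ge4$, we construct a real analytic equicontinuous flow on a torus which is not homeomorphic to a Riemannian foliation on any saturated open set. For $q\ge5$, even a uniform bound on the derivatives of the holonomy does not force a foliation to have the foliated homotopy type of a Riemannian one.
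\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{s:intro}

A foliation will be called \emph{topologically Riemannian} if some homeomorphism takes its leaves to the leaves of a $C^\infty$ Riemannian foliation. A large part of the theory of Riemannian foliations depends only on their topology. El~Kacimi and Nicolau \cite{EN} showed this for the basic cohomology. Masa \cite{Masa}, and \'Alvarez L\'opez and Masa \cite{AM}, extended it to the spectral sequence and to foliated homotopy equivalences. We start from the last of these works and ask for a topological description of the class of foliations to which it applies.

There is an evident necessary condition, the \emph{equicontinuity} of the holonomy pseudogroup (Definition~\ref{d:equi}). Ghys proposed to regard equicontinuous foliations as ``qualitative Riemannian foliations'' \cite[Appendix~E]{Molino}. They need not be Riemannian for the given differentiable structure, as shown by the suspension of Arnold's circle diffeomorphisms \cite[Section~30]{AM}. So the basic question raised by this proposal is the following: \emph{is every equicontinuous $C^\infty$ foliation of a closed manifold topologically Riemannian?}

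The known answers are affirmative. The case of codimension one goes back to Sacksteder \cite{Sacksteder}, and Tarquini settled the transversely conformal case \cite{Tarquini}. For foliations with dense leaves, the answer was given by Kellum for certain uniformly Lipschitz pseudogroups \cite{Kellum}, and by \'Alvarez L\'opez and Candel under hypotheses of quasi-analyticity \cite{AC1,AC2}. The later topological versions of Molino's theory also concern dense leaves \cite{AMG,DHL}.

We answer the question in every codimension, with no hypothesis on the leaves.

\begin{MainThm}\label{mt:three}
Every equicontinuous $C^\infty$ foliation of codimension $q\le3$ on a closed manifold is topologically Riemannian.
\end{MainThm}

Thus, in these codimensions, Molino's structure theory applies to all equicontinuous foliations after a change of differentiable structure. From codimension four on, the answer is negative, even for real analytic foliations whose leaves are lines. Let $\T=\R/\Z$.

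\begin{MainThm}\label{mt:four}
For every $q\ge4$, there is a real analytic, volume preserving, non-singular flow on $\T^{q+1}$ whose orbit foliation is equicontinuous, but is not topologically Riemannian on any non-empty saturated open set.

More precisely, there is a compact metric space $X$, no non-empty open subset of which is a manifold, such that this flow is topologically conjugate to the flow on $X\times\T^{q-2}$ given by a minimal linear flow on the second factor.
\end{MainThm}

Two natural ways to recover an affirmative answer are to strengthen equicontinuity to a uniform Lipschitz condition, as in \cite{Kellum}, and to weaken homeomorphisms to the foliated homotopy equivalences of \cite{AM}. They are not enough, even together.

\begin{MainThm}\label{mt:five}
For every $q\ge5$, there is a $C^\infty$ diffeomorphism $f$ of a closed $q$-manifold, with $\sup_{j\in\Z}\|Df^j\|<\infty$, whose suspension is not foliatedly homotopy equivalent to any transversely complete Riemannian foliation, of any dimension and codimension.
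\end{MainThm}

Theorems~\ref{mt:three} and~\ref{mt:four} have the following version for a single transformation.

\begin{MainCor}\label{mc:diffeo}
If a $C^\infty$ diffeomorphism of a closed manifold of dimension $q\le3$ has equicontinuous iterates, then it is topologically conjugate to an isometry of a Riemannian manifold. For each $q\ge4$, this fails for some real analytic, volume preserving diffeomorphism of $\T^q$.
\end{MainCor}

The proof of Theorem~\ref{mt:three} begins like those of \cite{Kellum,AC2}, with the local group formed by the limits of holonomy maps. It is a local Lie group by Pardon's solution of the Hilbert--Smith conjecture for $3$-manifolds \cite{Pardon}. Since the leaves need not be dense, the main task is then to describe the directions transverse to the leaf closures. We construct slices, linearize them, and assemble the resulting models into an invariant differentiable structure. A proof of the Hilbert--Smith conjecture in all dimensions has recently been announced \cite{HS}. It is not used here, and it cannot improve the bound on $q$: in Theorems~\ref{mt:four} and~\ref{mt:five}, the closure of the holonomy is already given by a torus.

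Continuous flows with wild orbit spaces have been known since the work of Bing \cite{Bing}; see in particular \cite{CD}. The difficulty in Theorem~\ref{mt:four} is differentiability, because a free $C^1$ action of a circle has a manifold as orbit space. We construct a wild circle action in which one irrational rotation is real analytic. For this purpose, Bing's shrinking method is run inside the approximation by conjugation scheme of Anosov and Katok \cite{AK}. The shrinking maps are a volume preserving form of those of Andrews and Rubin \cite{AR}. They are approximated by composites of entire shears, in the spirit of Anders\'en \cite{Andersen}; such composites were used for analytic Anosov--Katok constructions by Banerjee and Kunde \cite{BK}. For Theorem~\ref{mt:five}, the same scheme is applied to rescaled copies of an involution of Mazur \cite{Mazur}.

Section~\ref{s:prelim} contains the preliminaries. Theorem~\ref{mt:three} is proved in Sections~\ref{s:closure}--\ref{s:proof1}, Theorem~\ref{mt:four} and Corollary~\ref{mc:diffeo} in Sections~\ref{s:shrink} and~\ref{s:proof2}, and Theorem~\ref{mt:five} in Section~\ref{s:proof3}. The three proofs are independent. We finish with some examples and open problems.

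\section{Equicontinuous foliations and transformation groups}\label{s:prelim}

We follow \cite{AM} for the terminology on pseudogroups and foliated maps. Manifolds are Hausdorff and second countable, and $B(x,r)$ denotes an open Euclidean ball.

\begin{Def}\label{d:equi}
A $C^\infty$ foliation $\FF$ of codimension $q$ on a closed manifold $M$ is \emph{equicontinuous} if its holonomy pseudogroup has a $C^\infty$ representative $\HH$, acting on a bounded open set $T\subset\R^q$, with a set $S$ of generators such that:
\begin{itemize}
\item[(i)] $S$ contains $\id_T$, and is closed under composition, inversion and restriction to open sets; and
\item[(ii)] for some continuous increasing function $\omega$ with $\omega(0)=0$, we have
\begin{equation}\label{e:omega}
|h(x)-h(y)|\le\omega(|x-y|)\qquad(h\in S,\ x,y\in\dom h)\;.
\end{equation}
\end{itemize}
\end{Def}

By~(i), every germ of $\HH$ is a germ of some map in $S$. This definition is the strong equicontinuity of \cite{AC1}, written in finitely many relatively compact charts. It is invariant by homeomorphisms \cite[Lemma~8.8]{AC1}, and it is satisfied by Riemannian foliations.

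The \emph{suspension} $\FF_f$ of a diffeomorphism $f$ of a closed manifold $Y$ is the orbit foliation of its suspension flow. Its holonomy pseudogroup is equivalent to the pseudogroup generated by $f$. So $\FF_f$ is equicontinuous if the family $\{f^j\mid j\in\Z\}$ is equicontinuous. A homeomorphism of foliations induces an equivalence of holonomy pseudogroups, and equivalences transport invariant Riemannian structures. Hence, for an $f$-invariant open set $U\subset Y$, the restriction of $\FF_f$ to the saturation of $U$ is topologically Riemannian just when $f|_U$ is an isometry for some $C^\infty$ structure and some Riemannian metric on $U$.

The following is a version of \cite[Proposition~8.9]{AC1}.

\begin{Lem}\label{l:extension}
In Definition~\ref{d:equi}, for each compact $C\subset T$, there is some $r>0$ such that every germ of $\HH$ with source $x\in C$ and target in $C$ is the germ of a map in $S$ with domain $B(x,r)$.
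\end{Lem}

\begin{proof}
Since $M$ is compact, $\HH$ is compactly generated \cite{Haefliger}. So there are maps $h_1,\dots,h_m\in\HH$ and compact sets $C_i\subset\dom h_i$ such that each of these germs is a product of germs of the maps $h_i$ at points of the corresponding sets $C_i$. After subdividing the sets $C_i$, we can assume that $h_i\in S$. Take $\epsilon>0$ with $B(y,\epsilon)\subset\dom h_i$ for all $i$ and $y\in C_i$, and take $r\le\epsilon$ with $\omega(r)<\epsilon$. By~\eqref{e:omega} and induction on the number of factors, the corresponding composite is defined on $B(x,r)$.
\end{proof}

The following results on topological manifolds and continuous actions will be used.
\begin{itemize}
\item[(A)] A compact group acting effectively on a connected manifold of dimension $\le3$ is a Lie group \cite{MZ,Pardon}.
\item[(B)] A periodic homeomorphism of a connected manifold is the identity if it is the identity on a non-empty open set \cite{Newman}.
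\item[(C)] An action of a compact Lie group on a manifold of dimension $\le2$ is conjugate, around each fixed point, to an orthogonal action (Ker\'ekj\'art\'o; see \cite{Kolev}).
\item[(D)] An effective action of a non-trivial compact connected Lie group on a connected $3$-manifold is conjugate, around each fixed point, to the standard action of $\SO(2)$ or $\SO(3)$ on $\R^3$ \cite{MZ,Mostert,Raymond}.
\item[(E)] If $\Sigma\times\R^k$ is a manifold of dimension $\le k+2$, then $\Sigma$ is a manifold \cite[Section~V.16]{Bredon}.
\end{itemize}

\section{The closure of the holonomy pseudogroup}\label{s:closure}

In Sections~\ref{s:closure}--\ref{s:proof1}, we use the notation of Definition~\ref{d:equi}, and assume that $M$ is connected and $1\le q\le3$.

Let $\oS$ be the set of continuous maps $g:U\to T$, with $U$ open in $T$, which are uniform limits of maps of $S$ on each compact subset of $U$.

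\begin{Lem}\label{l:oS}
The maps in $\oS$ are open embeddings satisfying~\eqref{e:omega}, and $\oS$ is closed under composition, inversion and restriction to open sets.
\end{Lem}

\begin{proof}
The inequalities $|h(x)-h(y)|\le\omega(|x-y|)$ and $|x-y|\le\omega(|h(x)-h(y)|)$ pass to the limit. So every $g\in\oS$ is injective, and it is open by invariance of domain. Only the assertion about inversion needs further proof. Let $C\subset\im g$ be compact, let $D$ be an open neighborhood of $g^{-1}(C)$ with compact closure in $\dom g$, and let $h_n\in S$ converge to $g$ uniformly on $\overline D$. The Brouwer degree of $g|_D$ at the points of $C$ is $\pm1$, and $C$ is at positive distance from $g(\partial D)$. Hence $C\subset h_n(D)$ for $n$ large, and
$$
|h_n^{-1}(y)-g^{-1}(y)|\le\omega(|y-h_n\circ g^{-1}(y)|)\to0
$$
uniformly for $y\in C$.
\end{proof}

The pseudogroup $\oH$ generated by $\oS$ is the \emph{closure} of $\HH$; compare \cite[Theorem~12.1]{AC1}. Its elements need not be differentiable.

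\begin{Lem}\label{l:groups}
Let $W$ be a connected open set with compact closure in $T$, and let $\Lambda\subset\oS$ be a group of homeomorphisms of $W$. Then the uniform closure of $\Lambda$ is a compact Lie group of homeomorphisms of $W$.
\end{Lem}

\begin{proof}
The closure of $\Lambda$ in the space of bounded maps $W\to\R^q$ is compact by Ascoli's theorem. Suppose that $g_n\to g$ with $g_n\in\Lambda$, and let $D\subset W$ be a closed ball centered at a point $x$. By~\eqref{e:omega}, there is some $n$ such that $g_n^{-1}\circ g_m(x)\in D$ for all $m\ge n$. So $g(x)\in g_n(D)\subset W$. The same applies to a limit of the maps $g_n^{-1}$, which is therefore inverse to $g$. Now use~(A).
\end{proof}

\begin{Lem}\label{l:qa}
Two maps of $\oH$ with the same connected domain are equal if they have the same germ at some point.
\end{Lem}

\begin{proof}
It is enough to show that, if $g\in\oS$ is the identity on an open set $A$, then it is the identity around any $z\in\overline A\cap\dom g$. We have $g(z)=z$. Take $\epsilon>0$ with $\overline{B(z,\epsilon)}\subset\dom g\cap\im g$, and $\delta\le\epsilon$ with $\omega(\delta)<\epsilon$. By induction, all powers $g^n$, $n\in\Z$, are defined on $B(z,\delta)$ and map it into $B(z,\epsilon)$. The set $W=\bigcup_ng^n(B(z,\delta))$ is open, connected and $g$-invariant. By Lemma~\ref{l:groups}, $g|_W$ generates a dense subgroup of a compact Lie group, which fixes every point of $A\cap W\ne\emptyset$. This group has no torsion by~(B), and so it is trivial.
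\end{proof}

\begin{Lem}\label{l:compact}
Let $C\subset T$ be compact and let $r>0$ be small enough. For each $x\in C$, every germ of $\oH$ with source $x$ and target in $C$ has a unique extension in $\oS$ with domain $B(x,r)$. These extensions are uniform limits of maps of $S$, and they form a compact set for the uniform topology.
\end{Lem}

\begin{proof}
Let $C'$ be a compact neighborhood of $C$ in $T$. Take $r$ given by Lemma~\ref{l:extension} for $C'$, and so small that $\omega(r)$ is less than the distance from $C'$ to $\R^q\sm T$. The maps $g\in\oS$ with domain $B(x,r)$ and $g(x)\in C'$ have values in a fixed compact subset of $T$. So they form a compact set by Ascoli's theorem. A germ as in the statement is represented by a uniform limit of maps $h_n\in S$ on a small ball centered at $x$, with $h_n(x)\in C'$. These maps extend to $B(x,r)$ by Lemmas~\ref{l:extension} and~\ref{l:qa}, and any limit of the extensions extends the given germ. Uniqueness follows from Lemma~\ref{l:qa}.
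\end{proof}

It follows that the orbit relation of $\oH$ is closed in $T\times T$. Indeed, if $x_n\to x$ and $g_n(x_n)\to y$, we can assume that the maps $g_n$ belong to $\oS$ and are defined on a fixed ball around $x$, and then a limit of them sends $x$ to $y$. Since the projection to the orbit space
$$
Q=\oH\backslash T
$$
is open, this space is Hausdorff. It is compact and connected, being a continuous image of $M$.

\section{Local Lie groups and slices}\label{s:slices}

For $x\in T$, let $G_x$ be the set of germs of $\oH$ with source $x$. The germs with target in a given compact set are topologized by Lemma~\ref{l:compact}. This topology does not depend on $r$, because restriction to a smaller ball is a continuous injection of a compact space. In this way, $G_x$ becomes a locally compact space, and $g\mapsto g(x)$ is a proper map $G_x\to T$. Its image is the orbit $O_x=\oH(x)$, and its fiber over $x$ is a compact group $K_x$.

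An element $g\in G_x$ with target close to $x$ will be identified with its extension to $B(x,r)$. The inverse germ extends to the ball $B(g(x),r)$, which contains $x$, and so it defines an element $g^{-1}\in G_x$. By~\eqref{e:omega}, any prescribed number of such elements can be composed on a fixed smaller ball around $x$, provided that their targets are close enough to $x$. By Lemma~\ref{l:qa}, the identities between the germs of these composites hold on that ball. Thus a neighborhood of $K_x$ in $G_x$ is a locally compact local group acting on a neighborhood of $x$.

By Lemma~\ref{l:compact}, every germ of $\oH$ with source and target in a small ball $B(x,\delta)$ is a germ of a unique $g\in G_x$ of this type, and
\begin{equation}\label{e:near}
|g(x)-x|\le\delta+\omega(\delta)\;.
\end{equation}
In particular, for $y$ close to $x$, the local groups $G_x$ and $G_y$ are identified around their identity elements. They are also locally isomorphic when $y\in O_x$, by conjugation.

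\begin{Prop}\label{p:Lie}
A neighborhood of the identity in $G_x$ is a local Lie group.
\end{Prop}

\begin{proof}
Every locally compact local group is locally isomorphic to a topological group \cite{vdDG}. By the theorem of Gleason and Yamabe \cite{MZ}, that group has an open subgroup $G'$ with arbitrarily small compact normal subgroups $\Lambda$ such that $G'/\Lambda$ is a Lie group. Let $B$ be a small ball centered at $x$, and take $\Lambda$ so small that it can be considered as a subgroup of $G_x$, with $\Lambda x\subset B$. Then $\Lambda$ acts effectively on the connected open set $\Lambda B$. So $\Lambda$ is a Lie group by~(A), and therefore so is $G'$.
\end{proof}

Let $\frakg_x$ be the corresponding Lie algebra. Its dimension is locally constant and constant on the orbits. So it is a constant, denoted by $d$.

Continuous local homomorphisms of Lie groups are $C^\infty$; this applies to the above conjugations. The maps $a\mapsto ga$, where $g\in G_x$ is fixed and $a$ is close to the identity, are the charts of a $C^\infty$ structure on $G_x$. The compact Lie group $K_x$ acts smoothly and freely on the right. By left translation, a $K_x$-invariant scalar product on $\frakg_x$ defines a Riemannian metric on $G_x$ invariant by $\oH$ on the left and by $K_x$ on the right. Hence $O_x\equiv G_x/K_x$, with the topology induced from $T$, is a Riemannian manifold where $\oH$ acts by local isometries. Its $C^\infty$ structure is independent of the base point $x$, and will be called \emph{canonical}.

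\begin{Lem}\label{l:retraction}
There is a neighborhood $U$ of $x$ in $T$ and a continuous map $c:U\to O_x$ such that $c(x)=x$, and $c(gy)=g\,c(y)$ whenever $g\in G_x$ has target close to $x$ and $y,gy\in U$.
\end{Lem}

\begin{proof}
Fix a neighborhood $N$ of $K_x$ in $G_x$ so small that the products below are defined. Let $\lambda\ge0$ be a continuous function on $T$ supported in $B(x,\delta)$, with $\lambda(x)>0$, and let $U=\{\lambda>0\}$. For $y\in U$, consider the measure $\lambda(a^{-1}y)\,da$ on $N$, where $da$ is the Riemannian measure. Let $\mu_y$ be its image in $O_x$. It is not zero, and it depends continuously on $y$. By~\eqref{e:near}, for $\delta$ small, these measures come from a compact part of $N$, and they are supported in a ball of $O_x$ around $x$ which is as small as desired. So $\mu_y$ has a Riemannian center of mass $c_0(y)$ \cite{Karcher}, which is continuous in $y$. The left invariance of $da$ gives $\mu_{gy}=g_*\mu_y$, and therefore $c_0(gy)=g\,c_0(y)$.

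It remains to correct the value at $x$. Write $c_0(x)=b(x)$ with $b\in N$. This point is fixed by $K_x$, and so $b^{-1}K_xb\subset K_x$. This inclusion is an equality, because an injective endomorphism of a compact Lie group is surjective. Hence $a(x)\mapsto ab^{-1}(x)$ is a well defined continuous equivariant map on a neighborhood of $x$ in $O_x$ that does not depend on $\delta$. Its composite with $c_0$ is the desired map.
\end{proof}

A \emph{linear model} at $x$ consists of an orthogonal representation $V$ of $K_x$ and an equivariant embedding into $T$ of a ball around $0\in V$, sending $0$ to $x$, such that $[g,v]\mapsto gv$ is a homeomorphism of a neighborhood of $[1,0]$ in $G_x\times_{K_x}V$ onto a neighborhood of $x$. In such a model, all germs of $\oH$ between points close to $x$ are given by left translations on $G_x$. So $Q$ is locally homeomorphic to $V/K_x$.

\begin{Prop}\label{p:linear}
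There is a linear model at $x$ if $q-\dim O_x\le2$ or $d\ge2$.
\end{Prop}

\begin{proof}
Let $K=K_x$. We can assume that the set $U$ of Lemma~\ref{l:retraction} is $K$-invariant. Then $K$ acts on the \emph{slice} $\Sigma=c^{-1}(x)$. Let $s$ be a local section of $G_x\to O_x$ with $s(x)=1$. The maps
$$
(z,v)\mapsto s(z)v\;,\qquad y\mapsto\big(c(y),s(c(y))^{-1}y\big)
$$
are mutually inverse between neighborhoods of $(x,x)$ in $O_x\times\Sigma$ and of $x$ in $T$. If $q-\dim O_x\le2$, then $\Sigma$ is a manifold around $x$ by~(E), and the result follows from~(C).

In the remaining case, $q=3$, $\dim O_x=0$ and $\dim K=d\ge2$. Then $K$ acts effectively on a connected neighborhood of $x$, and we have to linearize this action. By~(D), the identity component of $K$ is $\SO(3)$, acting in the standard way in some chart. Since all automorphisms of $\SO(3)$ are inner, $K$ is generated by $\SO(3)$ and its centralizer, which is finite. An element of this centralizer permutes the small concentric spheres, and it preserves each of them because it has finite order. On each sphere, it commutes with $\SO(3)$, and so it equals $\pm\id$. The sign is constant by continuity. Thus the action of $K$ is orthogonal in that chart.
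\end{proof}

\section{Invariant differentiable structures}\label{s:smoothing}

A \emph{smoothing} of an open subset of $T$ is a $C^\infty$ structure on it, compatible with its topology, such that the germs of $\oH$ between its points are $C^\infty$, and the local Lie group $G_x$ acts smoothly around each of its points $x$. A smoothing of an open set extends uniquely to its saturation. A linear model at $x$ defines a smoothing around $x$, in which the orbits are submanifolds with their canonical structure.

Different linear models need not define compatible smoothings. The goal of this section is the following.

\begin{Prop}\label{p:smoothing}
There is a smoothing of $T$.
\end{Prop}

If $d=0$, the spaces $G_x$ are discrete. Then $\oH=\HH$ by Lemma~\ref{l:compact}, and the original structure is a smoothing. Two cases remain.

\subsection{The case where $d\ge2$, or $d=1$ and $q\le2$}

By Proposition~\ref{p:linear}, there is a linear model $V$ at every point $x$. Let $y$ be a point of the slice whose $K_x$-orbit is principal. The compact group $K_y$ acts faithfully on the tangent space at $y$, and trivially on the normal space of $O_y$. So it acts faithfully on the tangent space of $O_y$. If $\dim O_y\le1$, it follows that $K_y$ is finite and $\dim O_y=d$. Therefore
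$$
\dim O_y\ge\min\{d,2\}\ge q-1\;.
$$
Hence either $V=0$, or $V$ is a line with the trivial action, or $K_x$ is transitive on the unit sphere of $V$. If $V=0$ for some $x$, then $Q$ is a point, and the corresponding model gives a smoothing of $T$. Otherwise, $Q$ is a circle or a compact interval.

Cut $Q$, at finitely many interior points, into closed arcs such that each of them is contained in the projection of a single linear model. Over the complement of the cutting points, use the smoothings given by these models.

Let $O$ be the orbit over a cutting point. In the model of each adjacent arc, $O$ corresponds to a sphere of positive radius in $V$, or to a point if $V$ is a trivial line. The radial projection onto this sphere, or the constant map onto this point, defines a germ along $O$ of $C^\infty$ retraction $p_\pm$ onto $O$ that commutes with $\oH$. The signed distance to it in $V$ defines an invariant function $u_\pm$. Here, the signs label the two arcs, and we require that $\pm u_\pm\ge0$ over the corresponding arc. Each pair $(p_\pm,u_\pm)$ is a local diffeomorphism to $O\times\R$ for its own smoothing, where $O$ has the canonical structure in both cases.

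Let $(p,u)$ be equal to $(p_+,u_+)$ on one side of $O$ and to $(p_-,u_-)$ on the other. It is a local homeomorphism to $O\times\R$ at the points of $O$, and we use it to define the $C^\infty$ structure around them. Outside $O$, this structure agrees with the one already chosen. In these coordinates, $\oH$ and the local Lie groups act by $g(z,u)=(gz,u)$. So we get a smoothing of $T$.

\subsection{The case where $d=1$ and $q=3$}

Now each local Lie group is a local flow. There are two types of points $x$:
\begin{itemize}
\item[(i)] $\dim O_x=1$ and $K_x$ is finite. By Proposition~\ref{p:linear}, a neighborhood of $x$ is the product of an interval and a disc $\Sigma_x$, and the flow translates the first factor.
\item[(ii)] $\dim O_x=0$ and the identity component $K_x^0$ is a circle. By~(D), the flow is conjugate around $x$ to the rotation of $\C\times\R$ about its axis. Its local orbit space $\Sigma_x$ is a half-disc, whose boundary corresponds to the axis.
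\end{itemize}
Let $T^\circ$ be the open set of points of type~(i). In both cases, the finite group $K_x/K_x^0$ acts around $x$ on $\Sigma_x$, and the quotient is an open subset of $Q$. The maps of $\oH$ conjugate the local flows to one another. So they induce local homeomorphisms between the surfaces $\Sigma_x$ that commute with the projections to $Q$.

\begin{Cla}\label{cl:surfaces}
The surfaces $\Sigma_x$ have $C^\infty$ structures for which all of these local homeomorphisms are $C^\infty$.
\end{Cla}

This is the usual smoothing of a $2$-orbifold. Replace each half-disc by its double, and add the corresponding reflection to its finite group. By~(C), each projection to $Q$ is then the quotient map of a disc by a finite subgroup of $\operatorname{O}(2)$. Thus $Q$ is a compact surface, possibly with boundary. Choose an atlas of $Q$ with values in the closed upper half-plane, and with holomorphic or antiholomorphic changes of coordinates. Topologically, each projection is a map $z\mapsto z^n$, possibly followed by the folding along the real axis. So the conformal structure of $Q$ lifts to the discs, by Schwarz reflection and extraction of roots. A local homeomorphism between them that commutes with the projections is conformal outside finitely many analytic arcs and points, and hence everywhere. The boundaries of the half-discs are analytic arcs in their doubles. This proves Claim~\ref{cl:surfaces}.

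By averaging bump functions, $Q$ has partitions of unity whose lifts to all surfaces $\Sigma_x$ are $C^\infty$.

We still need a coordinate along the flow. A \emph{clock} at $x$ is a continuous map $t$, defined on the intersection of $T^\circ$ with a neighborhood of $x$, such that
$$
t(\exp(\xi)\,y)=t(y)+\xi
$$
for small $\xi\in\frakg_x$. It has values in $\frakg_x$ in case~(i), and in $K_x^0=\frakg_x/\ker\exp$ in case~(ii). Clocks exist by the above local descriptions. Around $x$, the difference of two clocks is a continuous function on the interior of $\Sigma_x$. It can be considered as $\frakg_x$-valued; in case~(ii), this uses a lift, which exists and is unique up to a constant. Two clocks are called \emph{equivalent} at $x$ if their difference extends to a $C^\infty$ function around $x$ in $\Sigma_x$. A clock at $x$ defines a class at every nearby point. So the classes form a sheaf $\mathcal P$ on $T$, upon which $\oH$ acts.

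\begin{Cla}\label{cl:clocks}
The sheaf $\mathcal P$ has an $\oH$-invariant global section.
\end{Cla}

The stalk $\mathcal P_x$ is an affine space. Its vector space consists of the germs at $x$ of continuous $\frakg_x$-valued functions on the interior of $\Sigma_x$, modulo those that are $C^\infty$ on $\Sigma_x$. This quotient is a module over the germs of $C^\infty$ functions on $\Sigma_x$. Therefore we can form convex combinations of sections of $\mathcal P$ with such functions as coefficients.

The local flow changes a clock by a constant, and so it preserves its class. By averaging this class over $K_x/K_x^0$, we get a section around $x$ that is also invariant by $K_x$. Every germ of $\oH$ between points close to $x$ is of the form $\exp(\xi)\,k$ with $\xi$ small and $k\in K_x$. So this section extends to an invariant section on a saturated neighborhood of $x$. Claim~\ref{cl:clocks} follows by combining finitely many of these sections with a partition of unity on $Q$.

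From now on, use only clocks $t$ that represent this invariant section. In case~(i), take the charts $(t,w)$, where $w$ is a $C^\infty$ chart of $\Sigma_x$. In case~(ii), identify $K_x^0$ with the unit circle of $\C$, and take the charts
$$
(z,u)=(\sqrt s\;t,u)\in\C\times\R\;,
$$
with $z=0$ on the axis, where $(s,u)$ is a $C^\infty$ chart of $\Sigma_x$ with values in $[0,\infty)\times\R$.

Consider the expression of a germ of $\oH$, possibly an identity, in two of these charts. Around a point of type~(i), after passing to polar coordinates if necessary, it is $(t,w)\mapsto(\kappa t+b(w),w'(w))$, where $\kappa\ne0$ is constant, and $b$ and $w'$ are $C^\infty$. Around a point of type~(ii), we have
$$
s'=s\,a(s,u)\;,\qquad u'=u'(s,u)\;,\qquad t'=t^{\pm1}e^{ib(s,u)}\;,
$$
where $a>0$, $b$ and $u'$ are $C^\infty$ up to $s=0$. So $z'$ is the product of $\sqrt a\,e^{ib}$ and $z$ or $\bar z$. Since $s=|z|^2$, this expression is also $C^\infty$. Finally, the local flows are translations or rotations in these charts. Thus they define a smoothing of $T$, and Proposition~\ref{p:smoothing} is proved.

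\section{Proof of Theorem~\ref{mt:three}}\label{s:proof1}

Let $T'$ denote $T$ endowed with a smoothing.

\begin{Lem}\label{l:metric}
There is an $\oH$-invariant $C^\infty$ Riemannian metric on $T'$.
\end{Lem}

\begin{proof}
For $g\in\oH$ and $x\in\dom g$, assign to each pair $(a,y)$ close to $(1,x)$ in $G_x\times T'$ the germ of $g\circ a$ at $y$. With these charts, the germs of $\oH$ form a Lie groupoid over $T'$, because the local actions and the conjugations are $C^\infty$. It is Hausdorff and proper by Lemma~\ref{l:compact} and Ascoli's theorem, and it acts smoothly on the tangent bundle by differentiation. Its source fibers are the manifolds $G_y$. Right translation of a positive $C^\infty$ density on its Lie algebroid gives a right invariant $C^\infty$ family of measures $\nu_y$ on them. Take any $C^\infty$ metric $(\,,)$ on $T'$, and a compactly supported $C^\infty$ function $\lambda\ge0$ that is positive somewhere on every orbit. Then
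$$
\langle v,w\rangle_y=\int_{G_y}\lambda(a(y))\,(a_*v,a_*w)\,d\nu_y(a)
$$
is an invariant $C^\infty$ metric.
\end{proof}

Let $n=\dim\FF$. Cover $M$ by finitely many $C^\infty$ foliated charts $(p_i,z_i):V_i\to T_i\times\R^n$, with $T_i$ open in $T$, whose transverse changes of coordinates belong locally to $\HH$. By Lemma~\ref{l:metric}, it is enough to find a $C^\infty$ structure on the topological manifold $M$ for which the maps $p_i$ are $C^\infty$ submersions to $T'$. We adapt Whitney's smoothing of $C^1$ manifolds \cite[Chapter~2]{Hirsch}.

A continuous function on an open subset of $M$ is called \emph{leafwise $C^1$} if its first derivatives along the leaves exist and are continuous on that open set. A chart $(p_i,z)$ is called \emph{admissible} if $z$ is leafwise $C^1$ with invertible leafwise differential. By induction, suppose that $U=V_1\cup\dots\cup V_{i-1}$ has an atlas of admissible charts whose changes of coordinates are $C^\infty$ on $T'\times\R^n$.

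On $V_i\equiv T_i\times\R^n$, let $\varrho$ be the Euclidean distance to $V_i\sm U$. In the charts of $U$, the function $z_i$ and its first derivatives along $\R^n$ are continuous. By convolution in these charts and a partition of unity, there is a map $z':U\cap V_i\to\R^n$, of class $C^\infty$ for the structure of $U$, such that
$$
|z'-z_i|+\Big\|\frac{\partial(z'-z_i)}{\partial z_i}\Big\|<\min\{\tfrac12,\varrho^2\}\;.
$$
Set $z'=z_i$ on $V_i\sm U$. Then $z'$ is leafwise $C^1$ on $V_i$. On each plaque, it differs from $z_i$ by a $\frac12$-Lipschitz map, and so it is a $C^1$ diffeomorphism onto $\R^n$. By invariance of domain, $(p_i,z')$ is an admissible chart on $V_i$. On $U\cap V_i$, it is $C^\infty$ with invertible differential, and so it can be added to the atlas. This completes the induction and the proof of Theorem~\ref{mt:three}.

\section{Volume preserving shrinking}\label{s:shrink}

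Let $V_1$ be an unknotted solid torus in a small ball of $\T^3$. Inductively, let $V_{n+1}\subset\operatorname{int}V_n$ be a closed tubular neighborhood of the untwisted Whitehead double of the core of $V_n$. The set $W=\bigcap_nV_n$ is a \emph{Whitehead continuum}. We need two classical properties \cite{NW,Daverman}:
\begin{itemize}
\item[(W1)] Each inclusion $V_{n+1}\hookrightarrow V_n$ is null-homotopic. In particular, $W$ is cell-like.
\item[(W2)] $W$ has no base of open neighborhoods $U$ with $U\sm W$ simply connected. This holds because the Whitehead manifold is not simply connected at infinity.
\end{itemize}

We always choose $V_n$ of volume $<1/n$, and with coordinates $(z,\varphi)\in D^2\times\T$ such that the volume form is independent of $\varphi$ and the discs $\{\varphi=\text{const}\}$ have diameter $<1/n$. This is possible. Indeed, if the volume form is $J(z,\varphi)\,dz\,d\varphi$ in some tubular coordinates, replace $\varphi$ by $\int_0^\varphi J(z,s)\,ds\big/\int_0^1J(z,s)\,ds$, and then reduce the radius of the disc. Observe that $W$ has empty interior.

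Let $\mathcal D$ be the group of diffeomorphisms of $\T^3\times\R$ generated by the time one maps of the $C^\infty$ divergence free vector fields that are $1$-periodic in the last variable $\theta$. For $h\in\mathcal D$, write
$$
h(x,\theta)=(A_h(x,\theta),\theta+B_h(x,\theta))\;.
$$
The maps $A_h$ and $B_h$ are $1$-periodic in $\theta$.

\begin{Lem}\label{l:shrink}
For each open neighborhood $U$ of $W$ and each $\epsilon>0$, there is some $h\in\mathcal D$, equal to the identity outside $U\times\R$, such that $|B_h|<\epsilon$ and $\diam A_h(W\times\{\theta\})<\epsilon$ for all $\theta$.
\end{Lem}

\begin{proof}
First, we get the last inequality only for $\theta$ in a given closed interval $I$ of length $1/2$. Take $n>1/\epsilon$ with $V_n\subset U$, and use the coordinates $(z,\varphi)$ of $V_n$. Choose $C^\infty$ real functions as follows:
\begin{itemize}
\item $u$ on $\T^3$, supported in $\operatorname{int}V_n$, with $u\equiv\varphi\bmod\Z$ on $W$, which exists by~(W1);
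\item $\chi$ on $D^2$, supported in the interior, with $\chi(z)=1$ on $W$; and
\item $\lambda$ on $\R$, of period $1$, with $\lambda(\theta)=\theta$ on a neighborhood of $I$.
\end{itemize}
Take $\eta>0$ so small that $\eta|u|<\epsilon$, and $I+\eta\,u(W)$ lies in that neighborhood of $I$. The vector fields
$$
\eta\,u(x)\,\partial_\theta\;,\qquad-\eta^{-1}\lambda(\theta)\,\chi(z)\,\partial_\varphi
$$
are divergence free. Let $h$ be the time one map of the first one, followed by the time one map of the second. Then $B_h=\eta u$. For $x\in W$ and $\theta\in I$, the $\varphi$-coordinate of $A_h(x,\theta)$ is
$$
\varphi(x)-\eta^{-1}(\theta+\eta\,u(x))\equiv-\theta/\eta\mod\Z\;.
$$
It does not depend on $x$, and so $\diam A_h(W\times\{\theta\})<1/n$.

Now let $h_1$ be given by this construction for $I=[0,1/2]$, $U$ and $\epsilon/2$. By uniform continuity, there is an open neighborhood $U'\subset U$ of $W$ and some $0<\delta<\epsilon/2$ such that
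$$
\diam A_{h_1}(U'\times[\theta-\delta,\theta+\delta])<\epsilon\qquad(0\le\theta\le1/2)\;,
$$
and such that $A_{h_1}$ sends the sets of diameter $\le3\delta$ to sets of diameter $<\epsilon$. Let $h_2$ be given by the construction for $I=[1/2,1]$, $U'$ and $\delta$. The set $h_2(W\times\{\theta\})$ is always contained in $U'\times[\theta-\delta,\theta+\delta]$, and its diameter is $\le3\delta$ if $1/2\le\theta\le1$. So $h=h_1\circ h_2$ satisfies the statement.
\end{proof}

Let $\{O_k\}_{k\ge1}$ be a base of non-empty open subsets of $\T^3$. We choose Whitehead continua $W_k$ and maps $g_k\in\mathcal D$ by induction. The continuum $W_k$ is taken in $O_k\sm(W_1\cup\dots\cup W_{k-1})$, with diameter $<1/k$, and so small that $\diam A_{g_j}(W_k\times\{\theta\})<1/j$ for all $j<k$ and all $\theta$. Then $g_k$ is the composite of maps given by Lemma~\ref{l:shrink} for $W_1,\dots,W_k$ and $\epsilon=1/k$. Here, we use disjoint neighborhoods, each of them within distance $1/k$ of its continuum. Thus
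\begin{equation}\label{e:gk}
|B_{g_k}|<1/k\;,\qquad\diam A_{g_k}(W_i\times\{\theta\})<1/k
\end{equation}
for all $i$, $k$ and $\theta$.

Let $\pi:\T^3\to X$ be the quotient map that collapses each $W_i$ to a point. Since $\diam W_i\to0$, this decomposition is upper semicontinuous, and so $X$ is compact and metrizable \cite{Daverman}. Fix a metric on $X$. If $A_{g_k}(x,\theta)\ne x$, then both points are within distance $1/k$ of the same $W_i$. Hence, by the uniform continuity of $\pi$,
\begin{equation}\label{e:control}
\pi\circ A_{g_k}(x,\theta)\to\pi(x)\quad\text{uniformly as }k\to\infty\;.
\end{equation}

\begin{Lem}\label{l:nonmanifold}
No non-empty open subset of $X$ is a $3$-manifold.
\end{Lem}

\begin{proof}
Such a subset would contain some point $w=\pi(W_k)$, with a base of neighborhoods $D$ homeomorphic to $\R^3$. The map $\pi:\pi^{-1}(D)\sm W_k\to D\sm\{w\}$ is a proper map between manifolds with cell-like fibers. So it is a homotopy equivalence \cite[Theorem~1.2]{Lacher}, and $\pi^{-1}(D)\sm W_k$ is simply connected. This contradicts~(W2).
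\end{proof}

\section{Proof of Theorem~\ref{mt:four}}\label{s:proof2}

Let $\Pi=\pi\times\id:\T^4\to X\times\T$. On both spaces, $R_a$ denotes the translation by $a$ in the last factor. The uniform distance between maps is denoted by $d_0$.

For an integer $m\ge1$, let $\mathcal S_m$ be the group of diffeomorphisms of $\T^4$ generated by the \emph{shears}
\begin{equation}\label{e:shear}
w\mapsto w+v\cos(2\pi\langle k,w\rangle+b)\;,
\end{equation}
where $b\in\R$, $k\in\Z^3\times m\Z$, $v\in\R^4$ and $\langle k,v\rangle=0$. The inverse of~\eqref{e:shear} is obtained by changing the sign of $v$. So the elements of $\mathcal S_m$ preserve the volume, and they lift to holomorphic automorphisms of $\C^4$ that commute with $R_{1/m}$.

\begin{Lem}\label{l:analytic}
For all $m$ and $\epsilon>0$, there is some $h\in\mathcal S_m$ such that $d_0(\Pi\circ h,\Pi)<\epsilon$, and $\diam h(\Pi^{-1}(y))<\epsilon$ for all $y\in X\times\T$.
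\end{Lem}

\begin{proof}
By~\eqref{e:gk} and~\eqref{e:control}, for $j$ large, the diffeomorphism
$$
(x,\theta)\mapsto\big(A_{g_j}(x,m\theta),\theta+\tfrac1mB_{g_j}(x,m\theta)\big)
$$
of $\T^4$ satisfies both inequalities with $\epsilon/2$. So it is enough to approximate it uniformly by elements of $\mathcal S_m$. It is a composite of time one maps of $C^\infty$ divergence free vector fields $\xi$ invariant by $R_{1/m}$, and we can treat each factor separately.

The Fourier series of $\xi$ converges in the $C^1$ topology. Its frequencies $k$ lie in $\Z^3\times m\Z$, and its coefficients satisfy $\langle k,\hat\xi(k)\rangle=0$. Thus we can assume that $\xi$ is a finite sum of vector fields $\xi_i$ of the form $v\cos(2\pi\langle k,w\rangle+b)$, with $k$ and $v$ as above. The flow $\phi_i^t$ of $\xi_i$ consists of shears. By the Lie--Trotter formula, the maps $(\phi_1^{1/n}\circ\dots\circ\phi_l^{1/n})^n\in\mathcal S_m$ converge uniformly to the time one map of $\xi=\xi_1+\dots+\xi_l$.
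\end{proof}

\begin{Prop}\label{p:f}
There is a real analytic, volume preserving diffeomorphism $f$ of $\T^4$, smoothly isotopic to the identity, an irrational number $\alpha$, and a homeomorphism $\psi:\T^4\to X\times\T$, such that $\psi\circ f=R_\alpha\circ\psi$.
\end{Prop}

\begin{proof}
We choose positive integers $m_n$ and maps $h_n\in\mathcal S_{m_n}$ in the order $m_1,h_1,m_2,h_2,\dots$, where $m_{n+1}$ is a multiple of $m_n$ and $m_{n+1}\ge(n+1)m_n$. Set $H_0=\id$ and
\begin{gather*}
\alpha_n=\sum_{i=1}^n\frac1{m_i}\;,\qquad H_n=h_1\circ\dots\circ h_n\;,\\
\psi_n=\Pi\circ H_n^{-1}\;,\qquad f_n=H_n\circ R_{\alpha_{n+1}}\circ H_n^{-1}\;.
\end{gather*}
In the complete metric space of continuous maps $\T^4\to X\times\T$, the maps whose fibers have diameter $<1/n$ form an open set $\mathcal U_n$. We also choose closed balls $\mathcal B_n$ in this space, with center $\psi_n$ and positive radius $\le2^{-n}$, so that $\mathcal B_n\subset\mathcal U_n\cap\mathcal B_{n-1}$ for $n\ge1$. Start with any $m_1$ and $\mathcal B_0$, and fix a small $\gamma>0$.

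Suppose that $H_{n-1}$, $\mathcal B_{n-1}$ and $m_n$ are given. For any $h_n$, we have
$$
d_0(\psi_n,\psi_{n-1})=d_0(\Pi,\Pi\circ h_n)\;,
$$
and the fibers of $\psi_n$ are the sets $H_{n-1}\circ h_n(\Pi^{-1}(y))$. By Lemma~\ref{l:analytic} and the uniform continuity of $H_{n-1}$, we can choose $h_n\in\mathcal S_{m_n}$ so that $\psi_n$ lies in $\mathcal U_n$ and in the interior of $\mathcal B_{n-1}$. Then choose $\mathcal B_n$.

Since $m_n\alpha_n\in\Z$, the map $h_n$ commutes with $R_{\alpha_n}$, yielding
$$
f_{n-1}=H_n\circ R_{\alpha_n}\circ H_n^{-1}\;.
$$
This also holds for the lifts to $\C^4$, where $H_n$ and $H_n^{-1}$ are entire maps that are already fixed. So we can choose $m_{n+1}$ so large that $|f_n-f_{n-1}|<2^{-n}\gamma$ on the ball of radius $n+4$ in $\C^4$. This completes the induction.

The maps $f_n$ converge to a map $f$ with an entire lift and Jacobian one. If $\gamma$ is small, Cauchy's estimates show that $f$ is $C^1$ close to the translation $f_0$. So it is a diffeomorphism isotopic to the identity. The maps $\psi_n$ converge uniformly to a map $\psi\in\bigcap_n\mathcal U_n$, which is thus injective. It is surjective because so is every $\psi_n$, and therefore it is a homeomorphism. From $\psi_n\circ f_n=R_{\alpha_{n+1}}\circ\psi_n$, we get $\psi\circ f=R_\alpha\circ\psi$ with $\alpha=\lim_n\alpha_n$. Finally, $\alpha$ is irrational because $0<m_n\alpha-m_n\alpha_n\le2/(n+1)$ for all $n$.
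\end{proof}

Since $X\times\T$ is a $4$-manifold, an open subset of $X$ that is a manifold has dimension $3$. So it is empty by Lemma~\ref{l:nonmanifold}.

Let $q\ge4$, and choose $\beta\in\R^{q-4}$ so that $1,\alpha,\beta_1,\dots,\beta_{q-4}$ are rationally independent. Let $F$ be the product of $f$ and the translation by $\beta$ on $\T^{q-4}$. Then $\psi\times\id$ conjugates $F$ to the transformation of $X\times\T^{q-3}$ given by a minimal translation on the second factor. In particular, the iterates of $F$ are equicontinuous. Its suspension flow is real analytic, preserves a real analytic volume form, and is topologically conjugate to a flow on $X\times\T^{q-2}$ as in the statement. Because $F$ is isotopic to the identity, its mapping torus is $C^\infty$ diffeomorphic to $\T^{q+1}$. The diffeomorphism can be taken real analytic by the theorem of Grauert and Morrey \cite[Chapter~2]{Hirsch}.

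The connected saturated open sets of $\FF_F$ correspond to the sets $U\times\T^{q-2}$, with $U$ open and connected in $X$. Suppose that $\FF_F$ is topologically Riemannian on one of them. Then the above translation is an isometry for some Riemannian structure on $U\times\T^{q-3}$. All translations by $\T^{q-3}$ are limits of its powers, and so they preserve the distance. By the theorem of Myers and Steenrod, they define a $C^\infty$ action. This action is free, and therefore its orbit space $U$ is a manifold. So $U$ is empty, which completes the proof of Theorem~\ref{mt:four}.

Corollary~\ref{mc:diffeo} follows from the remarks on suspensions in Section~\ref{s:prelim}, using Theorem~\ref{mt:three} when $q\le3$ and the diffeomorphism $F$ when $q\ge4$.

\section{Proof of Theorem~\ref{mt:five}}\label{s:proof3}

\subsection{An involution isotopic to a reflection}

Let $\rho$ be the reflection of $\R^4$ that changes the sign of the first coordinate.

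\begin{Lem}\label{l:Mazur}
There is a $C^\infty$ isotopy $\gamma_s$ of $\R^4$, $0\le s\le1$, stationary near both ends and equal to $\rho$ outside a compact subset of $B(0,1)$, such that $\gamma_0=\rho$ and $\gamma_1$ is an involution $\tau$. The fixed point set of $\tau$ is the complement of a point in a closed connected $3$-manifold $\Sigma$ with $\pi_1(\Sigma)\ne1$.
\end{Lem}

\begin{proof}
Mazur constructed a compact contractible $C^\infty$ $4$-manifold whose boundary $\Sigma_0$ is not simply connected, and whose double is diffeomorphic to $S^4$ \cite{Mazur}. The exchange of the two halves is a $C^\infty$ involution with fixed point set $\Sigma_0$, and it is a linear reflection in a chart around any fixed point. By the disc theorem, removing that point gives an involution $\tau_0$ of $\R^4$ equal to $\rho$ outside a compact set.

The diffeomorphism $k=\rho\tau_0$ has compact support, and $\rho k\rho=k^{-1}$. Let $\rho'$ change the sign of the second coordinate. Since $\rho'\rho\in\SO(4)$, the map $\rho'k\rho'$ is isotopic to $k^{-1}$ with compact support. Let $k'$ be its conjugate by a long translation in the third coordinate, so that $k$ and $k'$ are supported in disjoint $\rho$-invariant balls. Then $\tau=\rho kk'$ is an involution, and $kk'$ is isotopic to the identity with compact support. The fixed point set of $\tau$ is a punctured connected sum of two copies of $\Sigma_0$. It only remains to conjugate by a homothety.
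\end{proof}

\subsection{The diffeomorphism}

We consider the case $q=5$. For $q>5$, replace $\T^4$ by $\T^4\times\T^{q-5}$ in what follows, and extend all maps by the identity on the new factor.

For an involution $\sigma$ of $\T^4$, define transformations of $\T^4\times\R$ by
$$
D_\sigma(x,t)=(\sigma(x),t+1)\;,\qquad R_a(x,t)=(x,t+a)\;,
$$
and let $Y_\sigma$ be the quotient by the group generated by $D_\sigma$. The diffeomorphism $f$ will act on $Y_\rho$, where $\rho$ also denotes the induced reflection of $\T^4$.

We will choose odd integers $m_n$, where $m_{n+1}$ is a multiple of $m_n$ and $m_{n+1}\ge(n+1)m_n$. Let
$$
c_n=(0,2^{-n-2},0,0)\;,\qquad r_n=2^{-n-5}/m_n\;,\qquad B_n=B(c_n,r_n)\subset\T^4\;.
$$
These balls are $\rho$-invariant, have disjoint closures, and converge to the origin $o$. Set $\sigma_0=\rho$. Let $\sigma_n$ be equal to $\sigma_{n-1}$ outside $B_n$, and let $\sigma_n(c_n+r_ny)=c_n+r_n\tau(y)$ for $|y|<1$. These $C^\infty$ involutions converge uniformly to a continuous involution $\sigma$.

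Let $h_n$ be the transformation of $\T^4\times\R$ that is the identity outside $B_n\times\R$ and satisfies
$$
h_n\Big(c_n+r_ny,\frac{j+s}{m_n}\Big)=\Big(c_n+r_n\,\rho^{j+1}\gamma_s\tau^j(y),\frac{j+s}{m_n}\Big)
$$
for $|y|<1$, $j\in\Z$ and $0\le s\le1$. The map $\rho^{j+1}\gamma_s\tau^j$ is the identity near $|y|=1$. It equals $\rho^j\tau^j$ near $s=0$, and $\rho^{j+1}\tau^{j+1}$ near $s=1$. So $h_n$ is a well defined $C^\infty$ diffeomorphism. It has the following properties:
\begin{itemize}
\item[(a)] It commutes with $R_{2/m_n}$, because $\rho$ and $\tau$ are involutions.
\item[(b)] $h_n\circ D_{\sigma_n}=D_{\sigma_{n-1}}\circ h_n$, because $m_n$ is odd.
\item[(c)] The first derivatives of $h_n$ and $h_n^{-1}$ are bounded by a constant that depends only on the isotopy, because $r_nm_n\le1$.
\end{itemize}

Let $H_n=h_1\circ\dots\circ h_n$ and $\alpha_n=\sum_{i\le n}2/m_i$. By~(b), each map $H_n\circ R_a\circ H_n^{-1}$ induces a diffeomorphism of $Y_\rho$. Let $f_n$ be the one with $a=\alpha_{n+1}$. By~(a), the one with $a=\alpha_n$ is $f_{n-1}$. Since $H_n$ does not depend on $m_{n+1}$, we can choose $m_{n+1}$ so large that the distance between $f_n$ and $f_{n-1}$ is $<2^{-n}$, for a fixed complete metric on the group of $C^\infty$ diffeomorphisms of $Y_\rho$. Then $f_n$ converges to a $C^\infty$ diffeomorphism $f$. As in Proposition~\ref{p:f}, the number $\alpha=\lim_n\alpha_n$ is irrational.

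The maps $h_n$ have disjoint supports. So, by~(c), the maps $H_n$ are uniformly bi-Lipschitz, and they converge uniformly to a bi-Lipschitz homeomorphism $H$ with $H\circ D_\sigma=D_\rho\circ H$. Every iterate $f^j$ is induced by $H\circ R_{j\alpha}\circ H^{-1}$. Therefore $\sup_j\|Df^j\|<\infty$.

\subsection{The foliated homotopy type}

By means of $H$, the suspension $\FF_f$ is homeomorphic to the foliation $\FF$ on $P=Y_\sigma\times\T$ defined by the flow
$$
(x,t,u)\mapsto(x,t+\alpha s,u+s)\;.
$$
Its leaf closures are the images $E_x$ of the sets $\{x\}\times\R\times\T$. Let $Z$ be the fixed point set of $\sigma$, and let $\kappa:P\to\T^2$ be given by $\kappa(x,t,u)=(t,u)$. The restriction of $\kappa$ to the torus $E_x$ is a homeomorphism if $x\in Z$, and a double covering otherwise. The union of the tori of the first type is identified with $Z\times\T^2$.

\begin{Cla}\label{cl:Z}
No neighborhood of $o$ in $Z$ is contractible in $Z$.
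\end{Cla}

Indeed, any such neighborhood contains some set $Z\cap B_n$, which is homeomorphic to $\Sigma$ minus a point. Collapsing its complement gives a continuous map $Z\to\Sigma$. It sends some loop of $Z\cap B_n$ to a loop that is not null-homotopic.

\begin{Cla}\label{cl:stay}
For $U\subset Z$, any foliated homotopy $e_s:U\times\T^2\to P$ that starts at the inclusion has values in $Z\times\T^2$.
\end{Cla}

For $x\in U$, the leaves in $\{x\}\times\T^2$ are dense in it. So $e_s$ maps this torus into a single leaf closure $E_y$. The degree of $\kappa\circ e_s:\{x\}\times\T^2\to\T^2$ is $1$ by homotopy invariance. It would be even if $y\notin Z$, and Claim~\ref{cl:stay} follows.

Now suppose that $\GG$ is a transversely complete Riemannian foliation, and that $a:\FF\to\GG$ and $b:\GG\to\FF$ are continuous foliated maps such that $b\circ a$ is foliatedly homotopic to the identity. The set $a(E_o)$ is contained in a leaf closure $E'$ of $\GG$. The inclusion of a small tubular neighborhood $N$ of $E'$ is foliatedly homotopic to a map with values in $E'$, by contraction along the normal geodesics \cite{Molino}, \cite[Section~14]{AM}. Since $E_o$ is compact, $a(U\times\T^2)\subset N$ for some neighborhood $U$ of $o$ in $Z$. So the inclusion of $U\times\T^2$ in $P$ is foliatedly homotopic to the restriction of $b\circ a$, and hence to a map with values in $b(E')$, which lies in a single leaf closure. By Claim~\ref{cl:stay}, the whole homotopy has values in $Z\times\T^2$. Restrict it to $U\times\{0\}$ and project it to $Z$. We get a contraction of $U$ in $Z$, contradicting Claim~\ref{cl:Z}. This proves Theorem~\ref{mt:five}.

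\section{Examples}

The above constructions also show that, among $C^\infty$ foliations of closed manifolds, being topologically Riemannian does not pass to factors or to finite quotients.

\begin{exmp}
Take the product of the foliation of Theorem~\ref{mt:four} and a circle foliated by points. Since $X\times\T$ is homeomorphic to $\T^4$, this product is homeomorphic to a linear foliation of $\T^4\times\T^{q-2}$. In the same way, the diffeomorphism $f$ of Proposition~\ref{p:f} is not topologically conjugate to any isometry, but $f\times\id_\T$ is topologically conjugate to a translation of $\T^5$.
\end{exmp}

\begin{exmp}
In Section~\ref{s:proof3}, we have $D_\sigma^2=R_2$. So the foliation of Theorem~\ref{mt:five} has a double covering that is homeomorphic to a linear foliation of a torus.
\end{exmp}

\section{Open problems}

\begin{prob}
Theorem~\ref{mt:five} leaves codimension four open. In that codimension, is every $C^\infty$ foliation of a closed manifold with uniformly Lipschitz holonomy topologically Riemannian? Does every equicontinuous one have the foliated homotopy type of a transversely complete Riemannian foliation?
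\end{prob}

\begin{prob}
Our constructions need a number $\alpha$ with very good rational approximations. Suppose that a continuous circle action on a closed $C^\infty$ manifold contains a $C^\infty$ diffeomorphism whose angle is Diophantine. Is the action topologically conjugate to a $C^\infty$ action?
\end{prob}

\end{document}
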